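\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{Thm1}{Theorem~1}
\newtheorem*{Thm2}{Theorem~2}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nn}[lem]{}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cExt}{\mathcal Ext}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\sq}{\mathit{sq}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Monodromy of extensions and the bracket for monoidal categories}
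\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G15; Secondary 16E40, 18G80, 18M05}
\keywords{Derived categories; Exact categories; Gerstenhaber bracket; Monoidal categories}

\begin{abstract}
R.\,Hermann constructed a bracket and a squaring map on the $\Ext$-algebra of the unit of an exact monoidal category. His main theorem says that exact, almost strong or almost costrong monoidal functors preserve both operations. We give a short proof of the full theorem, and of the Retakh isomorphism on which the construction rests. A loop of extensions induces an automorphism of the middle complex of its base point in the derived category. This automorphism is uniquely of the form $1+ixp$, where $i$ and $p$ are the outer maps of the extension, and $x$ is the class corresponding to the loop.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
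The $n$-extensions of $X$ by $Y$ in an abelian category form a category $\cExt^n(X,Y)$, whose set of components is $\Ext^n(X,Y)$. In 1986, V.\,Retakh \cite{Re86} computed its higher homotopy groups; in particular, the fundamental group at any base point is $\Ext^{n-1}(X,Y)$. Homotopy theoretic generalizations are due to A.\,Neeman and V.\,Retakh \cite{NeRe96} and to E.\,D.\,B{\o}rve and P.\,Trygsland \cite{BoTr21}.

S.\,Schwede \cite{Sch98} attached a loop to any two self-extensions of an algebra by bimodules, and showed that Retakh's isomorphism takes this loop to their Gerstenhaber bracket, up to sign. R.\,Hermann \cite{He16} carried the construction over to exact monoidal categories, which need not have projective objects. The main result of his monograph is the functoriality of the operations so obtained. From it he derives the Morita invariance of the Gerstenhaber bracket and a conjecture of L.\,Menichi on quasi-triangular bialgebras.

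Most of the work behind Hermann's theorem concerns Retakh's isomorphism. He writes down a map $\NR^+$ from extensions to loops, checks that it is additive, constructs its inverse $\NR^-$ at the trivial extension, changes the base point by an induction along loops, and compares these maps with exact functors \cite[Secs.\,2.1, 2.3, 3.1, 3.2]{He16}. This requires the category to be \emph{factorizing}. Y.\,Volkov and S.\,Witherspoon \cite{VoWi20} later proved that every exact category is factorizing, and expressed the bracket by homotopy liftings when the unit has a power flat projective resolution. In that setting, and for strong monoidal functors, T.\,Karada\u{g} and S.\,Witherspoon gave another proof that the bracket is functorial \cite[Sec.\,3]{KaWi21}.

\subsection*{Main results}
Let $\xi$ be an $n$-extension of $X$ by $Y$ in an exact category $\C$. Removing its end terms leaves a complex $\bar\xi$, with maps
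\[
Y[n-1]\xrightarrow{\ i\ }\bar\xi\xrightarrow{\ p\ }X .
\]
Morphisms of extensions induce isomorphisms of these complexes in the derived category $\Db(\C)$. A loop $w$ based at $\xi$ can therefore be multiplied out to an automorphism $\bar w$ of $\bar\xi$.

\begin{Thm1}[= Definition \ref{def:mu} and Theorem \ref{thm:retakh}]
Let $n\geq2$. For every loop $w$ based at $\xi$ there is a unique $\mu(w)\in\Ext^{n-1}_\C(X,Y)$ such that
\[
\bar w=1+i\,\mu(w)\,p .
\]
The map $\mu\colon\pi_1(\cExt^n_\C(X,Y),\xi)\to\Ext^{n-1}_\C(X,Y)$ is an isomorphism, inverse to $\NR^+$.
\end{Thm1}

This equation applies to loops of any length at any base point. It shows at once that $\mu$ is homotopy invariant, additive, and compatible with exact functors, and so it replaces the separate verifications listed above. We obtain Hermann's main theorem \cite[Thm.\,2 = Thm.\,5.2.12 and Rem.\,5.2.13]{He16}, for his operations and without further assumptions.

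\begin{Thm2}[= Theorem \ref{thm:main}]
Let $\F\colon\C\to\D$ be an exact functor between exact monoidal categories which is almost strong or almost costrong monoidal. The induced homomorphism $\F^\sharp\colon\Ext^\bullet_\C(\one,\one)\to\Ext^\bullet_\D(\one,\one)$ satisfies
\[
\F^\sharp[x,y]_\C=[\F^\sharp x,\F^\sharp y]_\D
\qquad\text{and}\qquad
\F^\sharp\sq_\C(z)=\sq_\D(\F^\sharp z)
\]
for all $x,y,z$ of degrees $m,n,2n$, where $m,n\geq1$.
\end{Thm2}

No result of \cite{He16}, and no version of Retakh's theorem, is assumed. We use only the standard facts (D1) and (D2) on derived categories stated in Section \ref{sec:pre}.

Several ideas have earlier sources. The comparison of extension categories with distinguished triangles should be credited to R.-O.\,Buchweitz \cite{Bu}. As we recall it, he announced that for an abelian category the fundamental groupoid of an extension category is equivalent to a groupoid of distinguished triangles. Theorem~1 is a statement of that kind. We have not had his text at hand, and do not rely on it. A comparison with the stable hull also underlies \cite{BoTr21}. The reduction to loops of length two, and the use of two sections of one projection in Lemma \ref{lem:parallel}, go back to \cite[Sec.\,4]{Sch98}. The comparison morphism in the proof of Theorem \ref{thm:main} is the one used by Hermann.

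\subsection*{Outline}
Section \ref{sec:pre} collects the facts on derived categories. Section \ref{sec:mon} defines $\mu$, and Section \ref{sec:retakh} proves Theorem~1. Section \ref{sec:bracket} recalls the two operations and proves Theorem~2. Lemmas \ref{lem:parallel} and \ref{lem:square} serve only to show that $\NR^+$ is invertible, which the definition of the operations presupposes. A reader who takes that definition for granted may skip them.

\subsection*{Conventions}
As in \cite{He16}, set theoretic questions are ignored, and an exact category $\C$ is a full, additive, extension closed subcategory of an abelian category. Kernels, quotients and pushouts are formed in that abelian category. An exact functor preserves split short exact sequences, and hence is additive. Complexes are bounded and homologically graded, with differential $d$ and cycle objects $Z_j$. The complex $Y[r]$ consists of $Y$ in degree $r$, and shifts of morphisms are not marked. Morphisms and paths are composed from right to left.

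\section{Prerequisites}\label{sec:pre}

We fix an exact category $\C$.

\begin{nn}
A complex over $\C$ is \emph{acyclic} if it is exact and all its cycle objects lie in $\C$. The following can be found in \cite[Sec.\,10]{Bue10}; the last assertion is a general property of Verdier quotients \cite[Lem.\,2.1.26]{Ne01}.
\begin{enumerate}
\item[(D1)] The cone of a chain map between acyclic complexes is acyclic. The Verdier quotient $\Db(\C)$ of the homotopy category by the acyclic complexes is triangulated, and exact functors act on it termwise as triangle functors. A chain map with acyclic cone is invertible in $\Db(\C)$. A chain map vanishes in $\Db(\C)$ if and only if it factors, up to homotopy, through an acyclic complex.
\end{enumerate}
From now on, $\Hom$ refers to $\Db(\C)$.
\end{nn}

\begin{nn}\label{nn:yoneda}
For $r\geq1$, an (admissible) \emph{$r$-extension} of $X$ by $Y$ is an acyclic complex
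\[
\eta\quad\equiv\quad 0\to Y\to H_{r-1}\to\cdots\to H_0\xrightarrow{\ \varepsilon\ }X\to0
\]
with $X$ in degree $-1$. We always write $\varepsilon$ for the last differential. These extensions, together with the chain maps that are the identity on $X$ and $Y$, form the category $\cExt^r_\C(X,Y)$. Its set of components is the Yoneda group $\Ext^r_\C(X,Y)$.

Let $\eta^\flat$ be the complex $H_{r-1}\to\cdots\to H_0\to X$, with $X$ in degree $0$. The inclusion of $X$ and the first differential of $\eta$ are chain maps $c\colon X\to\eta^\flat$ and $e\colon Y[r]\to\eta^\flat$, and $e$ has acyclic cone. Put $[\eta]=e^{-1}c\in\Hom(X,Y[r])$. The next statement is classical; for exact categories see \cite[App.\,A.7]{Po11}. (Conventions for $[\eta]$ differ by signs depending only on $r$.)
\begin{enumerate}
\item[(D2)] Let $X,Y\in\C$. Then $\Hom(X,Y[r])=0$ for $r<0$. For $r\geq1$, the assignment $\eta\mapsto[\eta]$ is an isomorphism $\Ext^r_\C(X,Y)\to\Hom(X,Y[r])$.
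\end{enumerate}
We identify these two groups. By construction, $\F[\eta]=[\F\eta]$ for every exact functor $\F$.
\end{nn}

\section{Extension categories and monodromy}\label{sec:mon}

In this section and the next, $n\geq2$. This suffices, since the loops defining the bracket consist of extensions of length at least two.

\begin{nn}\label{nn:triangle}
Let $\xi\in\cExt^n_\C(X,Y)$ have terms $E_j$. Its \emph{middle complex} is $\bar\xi=(E_{n-1}\to\cdots\to E_0)$. The outer differentials of $\xi$ are chain maps $i\colon Y[n-1]\to\bar\xi$ and $p\colon\bar\xi\to X$. The cone of $i$ is $\xi$ with $X$ removed, and $\varepsilon$ maps it isomorphically to $X$ in $\Db(\C)$. Hence there is a distinguished triangle
\begin{equation}\label{eq:triangle}
Y[n-1]\xrightarrow{\ i\ }\bar\xi\xrightarrow{\ p\ }X\longrightarrow Y[n].
\end{equation}
A morphism $f\colon\xi\to\xi'$ of extensions induces a morphism $(1,\bar f,1)$ of these triangles, so $\bar f$ is invertible in $\Db(\C)$.

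By a \emph{path} we mean a morphism in the groupoid obtained from $\cExt^n_\C(X,Y)$ by inverting all morphisms, that is, a homotopy class of zigzags. The paths from $\xi$ to itself are the \emph{loops} at $\xi$. They form the group $\pi_1(\cExt^n_\C(X,Y),\xi)$; see \cite[\S1]{Qu73}. The functor $\xi\mapsto\bar\xi$ extends to this groupoid. Thus a path $w$ from $\xi$ to $\xi'$ gives an isomorphism $\bar w\colon\bar\xi\to\bar\xi'$ in $\Db(\C)$, and
\begin{equation}\label{eq:ends}
\bar w\,i=i',\qquad p'\,\bar w=p .
\end{equation}
\end{nn}

\begin{lem}\label{lem:key}
Let $\xi\in\cExt^n_\C(X,Y)$ and $\xi'\in\cExt^n_\C(X',Y')$. The map
\[
\Hom(X,Y'[n-1])\longrightarrow\Hom(\bar\xi,\bar\xi'),\qquad x\mapsto i'xp,
\]
is injective, and its image contains every $u$ with $ui=0$ and $p'u=0$.
\end{lem}

\begin{proof}
By (D2), $\Hom(Y[n],W)$ vanishes for $W=Y'[n-1]$ and $W=X'$, and hence for $W=\bar\xi'$. So composition with $p$ is injective on $\Hom(X,W)$ for these $W$, by \eqref{eq:triangle}. As $\Hom(X,X'[-1])=0$, composition with $i'$ is injective on $\Hom(X,Y'[n-1])$. This proves the first claim.

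If $ui=0$, then $u=vp$ for some $v\colon X\to\bar\xi'$. If also $p'vp=0$, then $p'v=0$, and so $v=i'x$ for some $x$.
\end{proof}

For a loop $w$ at $\xi$, the lemma applies to $u=\bar w-1$ because of \eqref{eq:ends}.

\begin{defn}\label{def:mu}
The \emph{monodromy} of $w$ is the unique $\mu(w)\in\Ext^{n-1}_\C(X,Y)$ with
\begin{equation}\label{eq:mu}
\bar w=1+i\,\mu(w)\,p .
\end{equation}
\end{defn}

Let $w$ and $w'$ be loops in $\cExt^n_\C(X,Y)$ and $\cExt^n_\C(X',Y')$, given by closed zigzags of the same shape. A \emph{map of loops} $w\to w'$ \emph{with ends} $a\colon X\to X'$ and $b\colon Y\to Y'$ is a family of chain maps between corresponding vertices which commute with the arrows, and which equal $a$ in degree $-1$ and $b$ in degree $n$.

\begin{prop}\label{prop:mu}
The monodromy has the following properties.
\begin{enumerate}
\item It is a group homomorphism.
\item If $\F$ is an exact functor, then $\mu(\F w)=\F\mu(w)$.
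\item If there is a map of loops $w\to w'$ with ends $a$ and $b$, then $b\,\mu(w)=\mu(w')\,a$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $pi=0$, we have $(1+ixp)(1+iyp)=1+i(x+y)p$, which gives (1). For (2), apply $\F$ to \eqref{eq:mu}. In (3), let $t$ be the chain map at the base point. Then $\bar t(\bar w-1)=(\bar w'-1)\bar t$. As $\bar ti=i'b$ and $p'\bar t=ap$, this reads $i'b\,\mu(w)\,p=i'\mu(w')\,ap$. Now use the injectivity in Lemma \ref{lem:key}.
\end{proof}

\section{The Retakh isomorphism}\label{sec:retakh}

We first compute the monodromy of Hermann's loops, and then show that a loop is determined by its monodromy.

\begin{nn}\label{nn:NR}
The map $\NR^+$ is defined as follows \cite[3.1.3, 3.1.9]{He16}. Let $\sigma_n$ be the trivial $n$-extension, the direct sum of $Y\xrightarrow{1}Y$ in degrees $n,n-1$ and $X\xrightarrow{1}X$ in degrees $0,-1$. An $(n-1)$-extension $\eta$, written as in \ref{nn:yoneda}, yields the $n$-extension
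\[
\eta_+\quad\equiv\quad 0\to Y\to H_{n-2}\to\cdots\to H_0\xrightarrow{\smat{\varepsilon\\-\varepsilon}}X\oplus X\xrightarrow{\smat{1&1}}X\to0 .
\]
There are unique morphisms $\alpha,\beta\colon\sigma_n\to\eta_+$ with $\alpha_0=\smat{1\\0}$ and $\beta_0=\smat{0\\1}$. Let $w_\eta=\beta^{-1}\alpha$.

Now fix $\xi\in\cExt^n_\C(X,Y)$. The Baer sum $\zeta\boxplus\xi$ is obtained from $\zeta\oplus\xi$ by forming the pullback $(\zeta\oplus\xi)\Delta$ along the diagonal $\Delta\colon X\to X\oplus X$, and then pushing out along the sum $\nabla\colon Y\oplus Y\to Y$. It is a functor of $\zeta$. Identifying $\sigma_n\boxplus\xi$ with $\xi$, one sets
\[
\NR^+(\eta)=w_\eta\boxplus\xi\ \in\ \pi_1(\cExt^n_\C(X,Y),\xi).
\]
\end{nn}

\begin{lem}\label{lem:inverse}
For every $(n-1)$-extension $\eta$ of $X$ by $Y$, we have $\mu(\NR^+(\eta))=[\eta]$.
\end{lem}

\begin{proof}
Let $i,p$ be the outer maps of $\sigma_n$. Let $t\colon\eta^\flat\to\overline{\eta_+}$ be the chain map which is $\smat{1\\-1}$ on $X$ and the identity on each $H_j$. With $c$ and $e$ as in \ref{nn:yoneda}, we have equalities of chain maps $\bar\alpha-\bar\beta=tcp$ and $te=\bar\beta i$. Therefore
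\[
\bar\beta^{-1}\bar\alpha-1=\bar\beta^{-1}tcp=\bar\beta^{-1}te\,[\eta]\,p=i\,[\eta]\,p ,
\]
that is, $\mu(w_\eta)=[\eta]$. By \eqref{eq:mu}, the loop $w_\eta\oplus\xi$ then has monodromy $[\eta]\oplus0$. The pullback and the pushout provide maps of loops
\[
w_\eta\oplus\xi\ \longleftarrow\ (w_\eta\oplus\xi)\Delta\ \longrightarrow\ w_\eta\boxplus\xi
\]
with ends $(\Delta,1)$ and $(1,\nabla)$. Proposition \ref{prop:mu}(3) gives $\mu(w_\eta\boxplus\xi)=\nabla([\eta]\oplus0)\Delta=[\eta]$.
\end{proof}

\begin{lem}\label{lem:parallel}
Let $f,g\colon\xi\to\zeta$ be morphisms in $\cExt^n_\C(X,Y)$ with $\bar f=\bar g$ in $\Db(\C)$. Then $f$ and $g$ are equal as paths.
\end{lem}

\begin{proof}
By (D1), $\bar f-\bar g$ is the sum of a map factoring through an acyclic complex and a null-homotopic map. The latter factors through the cone of $\id_{\bar\xi}$, which is acyclic too. So $\bar f-\bar g$ is a composite of chain maps
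\[
\bar\xi\xrightarrow{\ a\ }A\xrightarrow{\ b\ }\bar\zeta
\]
with $A$ acyclic. The outer complexes lie in degrees $0,\dots,n-1$. Hence $a$ lands in the subcomplex $(\cdots\to A_1\to Z_0\to0)$, and $b$ factors through the quotient $(0\to A_{n-1}/Z_{n-1}\to A_{n-2}\to\cdots)$. Both truncations preserve acyclicity, so we may assume that $A$ lies in degrees $0,\dots,n-1$ as well.

Now $A_{n-1}\to A_{n-2}$ is monic and $A_1\to A_0$ is epic, which forces $a_{n-1}d=0$ on $Y$ and $\varepsilon b_0=0$. Thus $a$ and $b$ extend by zero to chain maps $\xi\to A\to\zeta$, and $f-g=ba$. The complex $\xi\oplus A$ is an $n$-extension of $X$ by $Y$. The morphisms $\smat{1\\a},\smat{1\\0}\colon\xi\to\xi\oplus A$ are both sections of the projection to $\xi$, so they are equal as paths. Their composites with $\smat{g&b}\colon\xi\oplus A\to\zeta$ are $f$ and $g$.
\end{proof}

\begin{lem}\label{lem:square}
For morphisms $\zeta\xleftarrow{f}\xi\xrightarrow{f'}\zeta'$ in $\cExt^n_\C(X,Y)$ there are morphisms $\zeta\xrightarrow{g}\chi\xleftarrow{g'}\zeta'$ such that $gf=g'f'$ as paths.
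\end{lem}

\begin{proof}
Write $E_j,F_j,F'_j$ for the terms of $\xi,\zeta,\zeta'$. The cone $K$ of $\smat{f\\-f'}\colon\xi\to\zeta\oplus\zeta'$ is acyclic by (D1). It has terms $K_j=F_j\oplus F_j'\oplus E_{j-1}$, and so looks as follows:
\[
0\to Y\to Y\oplus Y\oplus E_{n-1}\to K_{n-1}\to\cdots\to F_0\oplus F_0'\oplus X\to X\oplus X\to0 .
\]
We shorten both ends.

On the right, the summand $X$ of $K_0$ maps isomorphically onto the kernel of $\smat{1&1}\colon X\oplus X\to X$. Factor out this acyclic subcomplex. The cycle objects in degrees $\geq0$ do not change, and the complex now ends in $F_0\oplus F'_0\to X\to0$.

On the left, $\smat{1&1&0}\colon K_n\to Y$ vanishes on the image of $K_{n+1}$, and so induces a morphism $Z_{n-1}\to Y$. Push out $0\to Z_{n-1}\to K_{n-1}\to\cdots$ along it. The new term in degree $n-1$ is an extension of $Z_{n-2}$ by $Y$, and hence lies in $\C$.

We obtain an $n$-extension $\chi$ of $X$ by $Y$ and a chain map $q\colon K\to\chi$. The restrictions $g,g'$ of $q$ to $\zeta,\zeta'$ are morphisms of extensions. The restrictions $h_j$ of $q$ to the summands $E_j\subseteq K_{j+1}$ satisfy $gf-g'f'=dh+hd$. By construction $h_{-1}=0$ and $h_{n-1}=0$, so $h$ is also a homotopy of the maps of middle complexes. Lemma \ref{lem:parallel} finishes the proof.
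\end{proof}

\begin{thm}\label{thm:retakh}
The map $\mu\colon\pi_1(\cExt^n_\C(X,Y),\xi)\to\Ext^{n-1}_\C(X,Y)$ is an isomorphism of groups. The loop $\NR^+(\eta)$ depends only on $[\eta]$, and $\NR^+=\mu^{-1}$.
\end{thm}

\begin{proof}
Lemma \ref{lem:square} rewrites $f'f^{-1}$ as $g'^{-1}g$. Applying this repeatedly, we can write any loop as $w=g^{-1}f$ with morphisms $f,g\colon\xi\to\zeta$. If $\mu(w)=0$, then $\bar f=\bar g$ in $\Db(\C)$, and $w$ is trivial by Lemma \ref{lem:parallel}. So the homomorphism $\mu$ is injective. The remaining assertions follow from Lemma \ref{lem:inverse}.
\end{proof}

\section{The bracket and monoidal functors}\label{sec:bracket}

By Theorem \ref{thm:retakh}, Hermann's map $\NR^-=(\NR^+)^{-1}$ is the monodromy. We now recall the loops to which he applies it \cite[Secs.\,3.3, 5.2]{He16}.

\begin{nn}
Let $\C$ carry a monoidal structure with unit $\one$ and unit constraints $\lambda_V\colon\one\otimes V\to V$ and $\varrho_V\colon V\otimes\one\to V$. Recall that $\lambda_\one=\varrho_\one$. For $m,n\geq1$, let $\xi\in\cExt^m_\C(\one,\one)$ and $\zeta\in\cExt^n_\C(\one,\one)$ have terms $E_r$ and $F_s$, so that $E_m=F_n=\one$. Their splice is
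\[
\xi\circ\zeta\quad\equiv\quad0\to E_m\to\cdots\to E_0\xrightarrow{\ d\varepsilon\ }F_{n-1}\to\cdots\to F_0\to\one\to0 .
\]
Their product $\xi\boxtimes\zeta$ has the term $\bigoplus_{r=0}^jE_r\otimes F_{j-r}$ in degree $j\geq0$, with differential $d\otimes1+(-1)^r\,1\otimes d$. Its last differential is $\lambda_\one(\varepsilon\otimes\varepsilon)\colon E_0\otimes F_0\to\one$, and its top term $\one\otimes\one$ is identified with $\one$ through $\lambda_\one$.

One calls $\C$ an \emph{exact monoidal category} if $\xi\boxtimes\zeta$ is always an $(m+n)$-extension.\footnote{We do not need $\otimes$ to be additive, only that $0\otimes V=0=V\otimes0$. This follows from the definition: every $V$ is a term of some $\zeta$, and the identities of $0\otimes V$ and $V\otimes0$ are components of $d^2$ in $\sigma_5\boxtimes\zeta$ and $\zeta\boxtimes\sigma_5$.} The \emph{strong} exact monoidal categories, for which Hermann states his theorem, are the exact monoidal categories that are also factorizing.
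\end{nn}

\begin{nn}\label{nn:LR}
Let $-\chi$ denote the extension $\chi$ with $\varepsilon$ replaced by $-\varepsilon$. A morphism $\chi\to\chi'$ is at the same time a morphism $-\chi\to-\chi'$, and the same holds for paths. There are morphisms of extensions
\[
\xi\circ\zeta\ \xleftarrow{\ L\ }\ \xi\boxtimes\zeta\ \xrightarrow{\ R\ }\ (-1)^{mn}\zeta\circ\xi ,
\]
whose nonzero components in degrees $\geq0$ are
\begin{align*}
L\colon&&\lambda(\varepsilon\otimes1)&\colon E_0\otimes F_s\to F_s&&(0\leq s<n),\\
&&\varrho&\colon E_r\otimes F_n\to E_r&&(0\leq r\leq m),\\[3pt]
R\colon&&(-1)^{mn}\varrho(1\otimes\varepsilon)&\colon E_r\otimes F_0\to E_r&&(0\leq r<m),\\
&&(-1)^{m(n-s)}\lambda&\colon E_m\otimes F_s\to F_s&&(0\leq s\leq n).
\end{align*}
They commute with the differentials because $\lambda$ and $\varrho$ are natural, $\lambda_\one=\varrho_\one$, and $\varepsilon d=0$. Put
\[
\tau(\xi,\zeta)=RL^{-1}.
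\]
This is a path from $\xi\circ\zeta$ to $(-1)^{mn}\zeta\circ\xi$, and $\tau(\zeta,\xi)$ gives a path back.
\end{nn}

\begin{defn}[Schwede, Hermann]\label{def:bracket}
The \emph{bracket} and, for even $m$, the \emph{squaring map} are given by
\begin{align*}
[\xi,\zeta]_\C&=\mu\big(\tau(\zeta,\xi)\,\tau(\xi,\zeta)\big)\in\Ext^{m+n-1}_\C(\one,\one),\\
\sq_\C(\xi)&=\mu\big(\tau(\xi,\xi)\big)\in\Ext^{2m-1}_\C(\one,\one).
\end{align*}
\end{defn}

These two loops are Hermann's $\Omega_\C(\xi,\zeta)$ and $\square_\C(\xi)$. As $L$ and $R$ are natural in $\xi$ and $\zeta$, morphisms $\xi\to\xi'$ and $\zeta\to\zeta'$ induce maps of loops whose ends are identities. By Proposition \ref{prop:mu}(3), both operations therefore depend only on the classes $[\xi]$ and $[\zeta]$.

\begin{nn}\label{nn:functor}
Let $\F\colon\C\to\D$ be an exact functor between exact monoidal categories. It is \emph{almost strong} (\emph{almost costrong}) monoidal if it is equipped with a lax (colax) monoidal structure whose unit morphism $\one\to\F\one$ (respectively $\F\one\to\one$) is invertible. Applying $\F$ to extensions and identifying $\F\one$ with $\one$ gives the homomorphism of graded rings
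\[
\F^\sharp\colon\Ext^\bullet_\C(\one,\one)\longrightarrow\Ext^\bullet_\D(\one,\one),
\]
which is linear over a ground ring whenever $\F$ is.

Replacing $\F$ by an isomorphic functor and transporting the structure does not change $\F^\sharp$. So we may assume that $\F\one=\one$ and that the unit morphism is the identity. The remaining structure is a natural morphism
\[
\phi\colon\F U\otimes\F V\to\F(U\otimes V),\qquad\text{respectively}\qquad\psi\colon\F(U\otimes V)\to\F U\otimes\F V ,
\]
and the unit axioms read
\begin{equation}\label{eq:unit}
\F(\lambda)\phi=\lambda,\quad\F(\varrho)\phi=\varrho,\qquad\text{respectively}\qquad\lambda\psi=\F(\lambda),\quad\varrho\psi=\F(\varrho).
\end{equation}
\end{nn}

\begin{thm}\label{thm:main}
Let $\F\colon\C\to\D$ be an exact functor between exact monoidal categories which is almost strong or almost costrong monoidal. For all $m,n\geq1$, $x\in\Ext^m_\C(\one,\one)$ and $y\in\Ext^n_\C(\one,\one)$,
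\[
\F^\sharp[x,y]_\C=[\F^\sharp x,\F^\sharp y]_\D .
\]
If $m$ is even, then also $\F^\sharp\sq_\C(x)=\sq_\D(\F^\sharp x)$.
\end{thm}

\begin{proof}
Normalize $\F$ as in \ref{nn:functor}, and choose extensions $\xi,\zeta$ representing $x,y$. The functor $\F$ commutes with splicing and with $\chi\mapsto-\chi$. Let $L',R'$ be the morphisms of \ref{nn:LR} for the pair $\F\xi,\F\zeta$.

Suppose that $\F$ is almost strong. Applying $\phi$ to each summand gives a morphism of extensions
\[
\phi\colon\F\xi\boxtimes\F\zeta\longrightarrow\F(\xi\boxtimes\zeta).
\]
Indeed, it commutes with the differentials by naturality, and respects the two ends because $\F(\lambda_\one)\phi=\lambda_\one$. Every nonzero component of $L$ and $R$ has the form $\pm\lambda(a\otimes1)$ or $\pm\varrho(1\otimes a)$, where $a$ is $\varepsilon$ or $\id_\one$. Naturality and \eqref{eq:unit} give
\[
\F\big(\lambda(a\otimes1)\big)\,\phi=\lambda(\F a\otimes1),\qquad
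\F\big(\varrho(1\otimes a)\big)\,\phi=\varrho(1\otimes\F a).
\]
Hence $\F(L)\phi=L'$ and $\F(R)\phi=R'$.

If $\F$ is almost costrong, then $\psi$ is a morphism of extensions in the opposite direction, for the same reasons. This time $\lambda(\F a\otimes1)\psi=\F(\lambda(a\otimes1))$ and $\varrho(1\otimes\F a)\psi=\F(\varrho(1\otimes a))$, so $L'\psi=\F(L)$ and $R'\psi=\F(R)$.

In either case the comparison morphism cancels in the groupoid of paths:
\[
\tau(\F\xi,\F\zeta)=R'L'^{-1}=\F(R)\,\F(L)^{-1}=\F\tau(\xi,\zeta).
\]
This holds for every pair of extensions, so $\F$ takes the two loops of Definition \ref{def:bracket} to the corresponding loops in $\D$. Both assertions now follow from Proposition \ref{prop:mu}(2).
\end{proof}

\begin{rem}
The associativity axiom for $\phi$ or $\psi$ was not used. The theorem is also independent of the orientations chosen for the loops in \ref{nn:NR} and Definition \ref{def:bracket}: reversing one of them changes the operations on $\C$ and on $\D$ by the same sign.
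\end{rem}

\begin{thebibliography}{NeRe96}

\bibitem[BoTr21]{BoTr21}
E.\,D.\,B{\o}rve and P.\,Trygsland, \emph{A theorem of Retakh for exact $\infty$-categories and higher extension functors}, arXiv:2110.05138.

\bibitem[Bu]{Bu}
R.-O.\,Buchweitz, \emph{The fundamental group of a morphism in a triangulated category}, announcement (cited from memory).

\bibitem[B\"u10]{Bue10}
T.\,B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[He16]{He16}
R.\,Hermann, \emph{Monoidal categories and the Gerstenhaber bracket in Hochschild cohomology}, Mem. Amer. Math. Soc. \textbf{243} (2016), no.\,1151; arXiv:1403.3597.

\bibitem[KaWi21]{KaWi21}
T.\,Karada\u{g} and S.\,Witherspoon, \emph{Lie brackets on Hopf algebra cohomology}, arXiv:2101.09805.

\bibitem[Ne01]{Ne01}
A.\,Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton University Press, 2001.

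\bibitem[NeRe96]{NeRe96}
A.\,Neeman and V.\,Retakh, \emph{Extension categories and their homotopy}, Compositio Math. \textbf{102} (1996), 203--242.

\bibitem[Po11]{Po11}
L.\,Positselski, \emph{Mixed Artin--Tate motives with finite coefficients}, Mosc. Math. J. \textbf{11} (2011), 317--402; arXiv:1006.4343.

\bibitem[Qu73]{Qu73}
D.\,Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Re86]{Re86}
V.\,S.\,Retakh, \emph{Homotopy properties of categories of extensions}, Uspekhi Mat. Nauk \textbf{41} (1986), no.\,6, 179--180.

\bibitem[Sch98]{Sch98}
S.\,Schwede, \emph{An exact sequence interpretation of the Lie bracket in Hochschild cohomology}, J. Reine Angew. Math. \textbf{498} (1998), 153--172.

\bibitem[VoWi20]{VoWi20}
Y.\,Volkov and S.\,Witherspoon, \emph{Graded Lie structure on cohomology of some exact monoidal categories}, arXiv:2004.06225.

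\end{thebibliography}

\end{document}
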